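\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Robust width without decomposability:\\ Convex compressed sensing for every finite union of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sensing operator allows uniformly stable and robust recovery by norm minimization precisely when it has the robust width property, up to constants.
Cahill and Mixon proved this for norms that are decomposable, in a certain sense, with respect to the signal model.
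In this paper, we remove the decomposability hypothesis.
Take any union of $n$ subspaces of dimension at most $k$, and any norm that is bounded by $L\|\cdot\|_2$ on sums of $80(k+\log n)$ model vectors.
We show that the characterization holds after the norm is changed by at most $8L\|\cdot\|_2$.
Some change is unavoidable, and sums of $o(\log n)$ vectors do not suffice.
The new norm is built by optimal transport from the Gaussian measure.
The same construction gives a norm whose minimization recovers any fixed model vector from $O(k+\log n)$ Gaussian measurements, however the subspaces are arranged.
\end{abstract}

\section{Introduction}

Consider a finite-dimensional real Hilbert space $\cH$ with norm $\|\cdot\|_2$, a signal model $\cA\subseteq\cH$, and a linear operator $\Phi\colon\cH\to\R^M$.
(Complex spaces will be regarded as real ones.)
We observe $y=\Phi x^\natural+e$, and we want to recover $x^\natural$ knowing only that
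\begin{itemize}
\item[(i)] $x^\natural$ is well approximated by some $a\in\cA$, and
\item[(ii)] $\|e\|_2\leq\epsilon$.
\end{itemize}
The convex approach selects a norm $\|\cdot\|_\sharp$ and returns a solution $x^\star$ of
\[
\text{minimize}\quad\|x\|_\sharp\quad\text{subject to}\quad\|\Phi x-y\|_2\leq\epsilon.
\]
This is called \textit{uniformly stable and robust} if, for all $x^\natural$, $\epsilon$ and $e$ with $\|e\|_2\leq\epsilon$,
\begin{equation}
\label{eq.guarantee}
\|x^\star-x^\natural\|_2\leq C_0\|x^\natural-a\|_\sharp+C_1\epsilon\qquad\forall a\in\cA.
\end{equation}
Cahill and Mixon~\cite{CM} proved that \eqref{eq.guarantee} is equivalent, up to constants, to the \textit{robust width property (RWP)} of $\Phi$.
Their theorem requires $(\cH,\cA,\|\cdot\|_\sharp)$ to be a \textit{CS space}, which means that the norm splits additively around each model vector.
They verified this for several kinds of sparsity and for low-rank matrices, and they suggested that the theorem may hold more widely.
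For a general model, however, it is not clear that any useful norm of this kind exists.

In this paper, we show that for finite unions of subspaces, no such structure needs to be assumed.
All that matters is how large $\|\cdot\|_\sharp$ can be, relative to $\|\cdot\|_2$, on short sums of model vectors.
After an adjustment of the norm whose size is controlled by this ratio, RWP characterizes uniformly stable and robust recovery.
The adjustment does not depend on $\Phi$, and no constant depends on the ambient dimension or on the angles between the subspaces.

Section~2 places this result in the literature.
Section~3 states it and reduces it to a renorming theorem.
In Section~4, we use optimal transport to attach to the model a convex set with large faces, and in Section~5, we convert this set into the required norm.
Section~6 counts the Gaussian measurements that such norms need.
Section~7 shows that the logarithmic length of our sums cannot be reduced, and Section~8 discusses what remains open.

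\section{Perspective: The role of decomposability}

We first recall the result to be improved.
In~\cite{CM}, a triple $(\cH,\cA,\|\cdot\|_\sharp)$ with $0\in\cA$ is called a \textit{CS space with bound $L$} if, given $a\in\cA$, each $z\in\cH$ can be written as $z_1+z_2$ with
\begin{equation*}
\tag{CS}
\|a+z_1\|_\sharp=\|a\|_\sharp+\|z_1\|_\sharp,\qquad\|z_2\|_\sharp\leq L\|z\|_2.
\end{equation*}
This is a relative of the decomposability of Negahban et al.~\cite{NRWY}.
The prototype is the set $\Sigma_K$ of $K$-sparse vectors with the $\ell_1$ norm, for which $L=\sqrt K$.
An operator $\Phi$ has the \textit{$(\rho,\alpha)$-robust width property} over the unit ball $B_\sharp$ if
\begin{equation*}
\tag{RWP}
\|\Phi x\|_2<\alpha\|x\|_2\quad\Longrightarrow\quad\|x\|_2\leq\rho\|x\|_\sharp.
\end{equation*}
For $\ell_1$, this has antecedents in~\cite{KT,TN}.
Theorem~3 in~\cite{CM} states that in a CS space, RWP with $\rho\leq1/(4L)$ gives \eqref{eq.guarantee} with $C_0=4\rho$ and $C_1=2/\alpha$, while \eqref{eq.guarantee} gives RWP with $\rho=2C_0$ and $\alpha=1/(2C_1)$.
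Zhang~\cite{Zhang} extended this to the Lasso and the Dantzig selector, and Zhou and Yu~\cite{ZY} to $\ell_p$ constraints.
These extensions change the treatment of the noise, but not the class of norms.

For general convex regularizers, robustness at a given signal can be described by descent cones and sharpness~\cite{FNT,Flinth}, and Lecu\'e and Mendelson~\cite{LM} showed that large subdifferentials can take the place of decomposability.
Traonmilin and Gribonval~\cite{TG} assign a sufficient restricted isometry constant to each pair of a model and a regularizer.
With Vaiter~\cite{TGV}, they study the problem of optimizing the regularizer, and they solve versions of it for sparse and low-rank models.
These works explain what a good regularizer must do, but they do not supply one with a quantitative guarantee for every model.

The picture is different if convexity is abandoned.
Bourrier et al.~\cite{BDPPG} characterize, for arbitrary models, when some stable and robust decoder exists.
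For a union of $n$ subspaces of dimension $k$, a stable embedding needs only $O(k+\log n)$ Gaussian measurements~\cite{BD}.
By contrast, the convex guarantees we know of for such models depend on the relative position of the subspaces~\cite{RRN} or on the geometry of the dictionary that generates them~\cite{MBKW}.

One cannot simply delete (CS) from the theorem of Cahill and Mixon.
Take $T\geq2$ and $0<\eta<1$, and consider
\begin{equation}
\label{eq.example}
\cH=\R^2,\qquad\cA=\operatorname{span}\{e_1\},\qquad\|x\|_\sharp=|x_1-Tx_2|+\eta|x_2|,\qquad\Phi x=x_1.
\end{equation}
Here $\|\cdot\|_\sharp=\|\cdot\|_2$ on all sums of model vectors, and $\Phi$ satisfies $(2/T,1/2)$-RWP, so $\rho$ is as small as we like.
Yet minimizing $\|\cdot\|_\sharp$ returns $e_1+e_2/T$ when $x^\natural=e_1$ and $\epsilon=0$.
Moreover, $e_2$ produces the same data as $0$ and lies at $\sharp$-distance $\eta$ from $\cA$, so no decoder at all satisfies \eqref{eq.guarantee} with $C_0<1/\eta$.
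A general theorem must therefore modify the norm, both in the program and in the error bound.

\section{Main result}

The following quantity will replace the bound of a CS space.
Throughout, $k,n\geq1$ and logarithms are natural.

\begin{definition}
A \textit{$(k,n)$-model} is a union $\cA$ of $n$ subspaces of $\cH$, each of dimension at most $k$.
Let $\cA_\ell$ denote the set of sums of $\ell$ members of $\cA$.
A norm $\|\cdot\|_\sharp$ is \textit{$L$-bounded on $\cA_\ell$} if $\|v\|_\sharp\leq L\|v\|_2$ for every $v\in\cA_\ell$.
\end{definition}

Every norm is $L$-bounded on $\cA_\ell$ for some $L>0$.
The condition concerns only the size of the norm, and it says nothing about the shape of $B_\sharp$ near the model.

\begin{theorem}
\label{thm.main}
Let $\cA$ be a $(k,n)$-model, put $\ell:=\lfloor80(k+\log n)\rfloor$, and let $\|\cdot\|_\sharp$ be any norm that is $L$-bounded on $\cA_\ell$.
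Then there is a norm $\|\cdot\|_\flat$ with
\begin{equation}
\label{eq.sandwich}
\|x\|_\sharp\leq\|x\|_\flat\leq\|x\|_\sharp+8L\|x\|_2\qquad\forall x\in\cH
\end{equation}
such that for every linear $\Phi\colon\cH\to\R^M$, the following statements are equivalent, apart from the values of the constants:
\begin{itemize}
\item[(a)]
$\Phi$ has the $(\rho,\alpha)$-robust width property over $B_\sharp$.
\item[(b)]
Whenever $y=\Phi x^\natural+e$ with $\|e\|_2\leq\epsilon$, each minimizer $x^\star$ of $\|x\|_\flat$ subject to $\|\Phi x-y\|_2\leq\epsilon$ obeys
\[
\|x^\star-x^\natural\|_2\leq C_0\|x^\natural-a\|_\flat+C_1\epsilon\qquad\forall a\in\cA.
\]
\item[(c)]
Some map $(y,\epsilon)\mapsto x^\star$, of any kind, always obeys the error bound in (b).
\end{itemize}
Precisely, if $\rho<1/(16L)$, then (a) implies (b) with
\[
C_0=\frac{2\rho}{1-16\rho L},\qquad C_1=\frac2\alpha.
\]
Trivially, (b) implies (c).
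If $C_0<1/(16L)$, then (c) implies (a) with
\[
\rho=\frac{2C_0}{1-16C_0L},\qquad\alpha=\frac1{2C_1}.
\]
\end{theorem}

Note that (a) refers to the original norm, so RWP can be checked without knowing $\|\cdot\|_\flat$.
For instance, if $\rho\leq1/(32L)$, then (a) and \eqref{eq.sandwich} give
\[
\|x^\star-x^\natural\|_2\leq4\rho\|x^\natural-a\|_\sharp+\|x^\natural-a\|_2+\frac2\alpha\epsilon\qquad\forall a\in\cA.
\]
Example \eqref{eq.example} shows that the middle term cannot be dropped.

The proof passes through a relaxation of (CS), in the spirit of the subdifferential condition in~\cite{LM}:

\begin{definition}
A triple $(\cH,\cA,\|\cdot\|_\sharp)$ with $0\in\cA$ is a \textit{weak CS space with bound $L$} if
\[
\|a+z\|_\sharp\geq\|a\|_\sharp+\|z\|_\sharp-2L\|z\|_2\qquad\forall a\in\cA,\ z\in\cH.
\]
\end{definition}

A CS space is a weak CS space with the same bound, since (CS) gives
\[
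\|a+z\|_\sharp\geq\|a\|_\sharp+\|z_1\|_\sharp-\|z_2\|_\sharp\geq\|a\|_\sharp+\|z\|_\sharp-2\|z_2\|_\sharp.
\]
The converse fails.
The triple $(\R^N,\Sigma_K,\|\cdot\|_1+\|\cdot\|_2)$ is a weak CS space with bound $\sqrt K+1$.
In (CS), strict convexity forces $z_1$ to be parallel to $a=e_1$, and then $z=(0,1,\ldots,1)$ requires $L\geq\sqrt{N-1}$.

\begin{proposition}
\label{prop.weak}
Let $(\cH,\cA,\|\cdot\|_\sharp)$ be a weak CS space with bound $L$, where $\cA$ need not be a union of subspaces, and read (a)--(c) with $\|\cdot\|_\flat=\|\cdot\|_\sharp$.
If $\rho<1/(2L)$, then (a) implies (b) with $C_0=2\rho/(1-2\rho L)$ and $C_1=2/\alpha$.
Also, (c) implies (a) with $\rho=2C_0$ and $\alpha=1/(2C_1)$.
\end{proposition}

This contains Theorem~3 in~\cite{CM}, and we follow their argument.
The same $C_0$ and range of $\rho$ appear in Zhang's treatment of the Dantzig selector in CS spaces~\cite{Zhang}.
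The appendix shows that the constants in (a)$\Rightarrow$(b) are optimal.

\begin{proof}[Proof of Proposition~\ref{prop.weak}]
(a)$\Rightarrow$(b):
Put $z:=x^\star-x^\natural$ and $\sigma:=\|x^\natural-a\|_\sharp$.
Since $x^\natural$ is feasible,
\[
\|a\|_\sharp+\sigma\geq\|x^\star\|_\sharp\geq\|a+z\|_\sharp-\sigma\geq\|a\|_\sharp+\|z\|_\sharp-2L\|z\|_2-\sigma.
\]
Hence $\|z\|_\sharp\leq2\sigma+2L\|z\|_2$.
If $\|z\|_2>2\epsilon/\alpha$, then $\|\Phi z\|_2\leq2\epsilon<\alpha\|z\|_2$, and so RWP gives $\|z\|_2\leq2\rho\sigma+2\rho L\|z\|_2$.
Thus $\|z\|_2\leq\max\{C_0\sigma,C_1\epsilon\}$.

(c)$\Rightarrow$(a):
Fix $x$ and put $\epsilon:=\|\Phi x\|_2$.
The data $y=0$ can come from either of $x^\natural=\pm x$.
Taking $a=0$, the output $x^\star$ satisfies
\[
\|x\|_2\leq\tfrac12\|x^\star-x\|_2+\tfrac12\|x^\star+x\|_2\leq C_0\|x\|_\sharp+C_1\|\Phi x\|_2.
\]
If $\|\Phi x\|_2<\|x\|_2/(2C_1)$, this yields $\|x\|_2\leq2C_0\|x\|_\sharp$.
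\end{proof}

The substance of Theorem~\ref{thm.main} is that every norm is close to one that forms a weak CS space:

\begin{theorem}[Renorming]
\label{thm.renorm}
Under the hypotheses of Theorem~\ref{thm.main}, there is a norm $\|\cdot\|_\flat$ satisfying \eqref{eq.sandwich} for which $(\cH,\cA,\|\cdot\|_\flat)$ is a weak CS space with bound $8L$.
\end{theorem}

We prove this in the next two sections.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Take the norm from Theorem~\ref{thm.renorm}.
By the left half of \eqref{eq.sandwich}, (a) implies $(\rho,\alpha)$-RWP over $B_\flat$, and Proposition~\ref{prop.weak} with bound $8L$ gives (b).
If (c) holds and $\|\Phi x\|_2<\|x\|_2/(2C_1)$, then Proposition~\ref{prop.weak} and the right half of \eqref{eq.sandwich} give
\[
\|x\|_2\leq2C_0\|x\|_\flat\leq2C_0\|x\|_\sharp+16C_0L\|x\|_2,
\]
which rearranges to (a).
\end{proof}

Theorem~\ref{thm.main} also applies, to any prescribed precision, to an arbitrary set $\cA$ that is closed under scalar multiplication.
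Suppose the unit vectors of $\cA$ contain an $\eta$-net of size $n$, and that $\|\cdot\|_\sharp$ is $L$-bounded on $\cA_\ell$ with $\ell=\lfloor80(1+\log n)\rfloor$.
Apply the theorem to the $n$ lines through the net.
Each $a\in\cA$ is within $\eta\|a\|_2$ of a point $a'$ on these lines, and $a-a'\in\cA_\ell$, so $\|a-a'\|_\flat\leq9L\eta\|a\|_2$.
The equivalence therefore holds for $\cA$ with the extra term $9C_0L\eta\|a\|_2$ in the error bound.

\section{A convex set with large faces}

A norm forms a weak CS space if, for each $a\in\cA$, the whole dual ball lies within distance $2L$ of its face exposed by $a$.
We therefore want a convex set for which all of these faces are large.
In this section, we ignore $\|\cdot\|_\sharp$ and measure largeness by the distance to a standard Gaussian vector $g$ in $\cH$.
We write $\gamma$ for the law of $g$, and $\gamma_V$ for the standard Gaussian measure on a subspace $V$.

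\begin{theorem}
\label{thm.faces}
Let $\cA$ be a $(k,n)$-model, and put
\begin{equation}
\label{eq.m}
m:=k+\big(\sqrt k+\sqrt{2\log n}\big)^2\leq3k+4\log n.
\end{equation}
There is a function $r\colon\cA\to[0,\infty)$ with $r(ta)=|t|r(a)$ for all $t\in\R$ such that the sets
\[
D:=\{d\in\cH:\langle d,b\rangle\leq r(b)\ \ \forall b\in\cA\},\qquad D_a:=\{d\in D:\langle d,a\rangle=r(a)\}
\]
satisfy $\E\dist(g,D_a)^2\leq m$ for every $a\in\cA$.
\end{theorem}

We will use Talagrand's transportation inequality~\cite{Talagrand}, which states that $W_2(\nu,\gamma)^2\leq2\operatorname{KL}(\nu\,\|\,\gamma)$ for every probability measure $\nu$.
Taking $\nu$ to be $\gamma$ conditioned on a closed set $F$ of positive measure gives
\begin{equation}
\label{eq.talagrand}
\E\dist(g,F)^2\leq2\log\frac1{\gamma(F)}.
\end{equation}

For a set $X\subseteq\cA$, a function $r\colon X\to\R$ and a point $a\in X$, define
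\[
C_a(r):=\{d:\langle d,b-a\rangle\leq r(b)-r(a)\ \ \forall b\in X\},\qquad J_a(r):=\E\dist(g,C_a(r))^2,
\]
with $J_a(r)=\infty$ if $C_a(r)$ is empty.
We record three elementary facts.
\begin{itemize}
\item[(F1)]
$J_a$ is a convex function of $r$.
Indeed, $(1-t)C_a(r)+tC_a(r')\subseteq C_a((1-t)r+tr')$ for $0<t<1$.
\item[(F2)]
A closed convex set $F$ with $\E\dist(g,F)^2\leq J$ contains a point of norm at most $\sqrt J$.
Indeed, $\dist(0,F)\leq\E\dist(g,F)$ by Jensen's inequality.
\item[(F3)]
Let $F_j$ be nonempty closed sets, and suppose every cluster point of every sequence $d_j\in F_j$ lies in $F$.
Then $\E\dist(g,F)^2\leq\liminf_j\E\dist(g,F_j)^2$.
Indeed, the corresponding inequality holds for each value of $g$, and Fatou's lemma applies.
\end{itemize}

We first control $J_a(r)$ on average over a finite set.
The choice of $r$ below is the standard solution of a semi-discrete optimal transport problem~\cite{AHA}.
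The point of the lemma is that the bound does not depend on the size of $X$.

\begin{lemma}
\label{lemma.average}
Let $X\subseteq\cA$ be finite, and let $\mu$ be a probability measure on $X$ with full support.
Then some $r\colon X\to\R$ satisfies $\sum_{a\in X}\mu(a)J_a(r)\leq m$.
\end{lemma}

\begin{proof}
Consider the continuous function
\[
\psi(r):=\E\max_{a\in X}\big(\langle g,a\rangle-r(a)\big)+\sum_{a\in X}\mu(a)r(a).
\]
Adding a constant to $r$ does not change $\psi$, and $\psi(r)\geq(\min\mu)(\max r)$ when $\min r=0$.
Hence $\psi$ has a minimizer $r$.
The maximum is attained at $a$ exactly when $g\in C_a(r)$, and it is almost surely attained only once.
By dominated convergence, $\partial\psi/\partial r(a)=\mu(a)-\gamma(C_a(r))$, and so
\[
\gamma(C_a(r))=\mu(a)\qquad\forall a\in X.
\]

Assign to each $a\in X$ one of the $n$ model subspaces that contains it, and call this subspace $V(a)$.
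For $V=V(a)$ and $v\in V$, put
\[
q_a(v):=\gamma_{V^\perp}\{w\in V^\perp:v+w\in C_a(r)\},\qquad U_a:=\{v\in V:q_a(v)>0\}.
\]
By Fubini's theorem, $\int_{U_a}q_a\,d\gamma_V=\mu(a)$.

We claim that the sets $U_a$ belonging to a common subspace $V$ overlap only in $\gamma_V$-null sets.
Suppose $a\neq b$ both lie in $V$, and that $v+w\in C_a(r)$ and $v+w'\in C_b(r)$ with $w,w'\in V^\perp$.
Since $b-a\in V$, the definitions of these two sets give
\[
\langle v,b-a\rangle\leq r(b)-r(a)\leq\langle v,b-a\rangle.
\]
This confines $v$ to an affine hyperplane of $V$, proving the claim.

Next, take $v\in U_a$.
The distance from $g$ to $C_a(r)$ is at most its distance to the slice $C_a(r)\cap(v+V^\perp)$.
Splitting this distance along $V\oplus V^\perp$ and applying \eqref{eq.talagrand} in $V^\perp$ gives
\[
J_a(r)\leq k+\|v\|_2^2+2\log\frac1{q_a(v)}.
\]
For $0<\lambda<1$, it follows that
\[
q_a(v)\,e^{\lambda(J_a(r)-k)/2}\leq q_a(v)^{1-\lambda}e^{\lambda\|v\|_2^2/2}\leq e^{\lambda\|v\|_2^2/2}.
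\]
Integrate over $U_a$ and sum over $a$.
By the claim,
\[
\sum_{a\in X}\mu(a)\,e^{\lambda(J_a(r)-k)/2}\leq\sum_V\int_Ve^{\lambda\|v\|_2^2/2}\,d\gamma_V(v)\leq n(1-\lambda)^{-k/2},
\]
where $V$ runs over the model subspaces.
Jensen's inequality and $\log\frac1{1-\lambda}\leq\frac\lambda{1-\lambda}$ then give
\[
\sum_{a\in X}\mu(a)J_a(r)\leq k+\frac{2\log n}\lambda+\frac k{1-\lambda}.
\]
The infimum of the right-hand side over $\lambda$ is $m$.
\end{proof}

Convexity upgrades this from an average to a maximum:

\begin{lemma}
\label{lemma.max}
For every nonempty finite $X\subseteq\cA$ and $\eta>0$, some $r\colon X\to\R$ satisfies $J_a(r)<m+\eta$ for all $a\in X$.
\end{lemma}

\begin{proof}
Let $U$ be the set of $u\in\R^X$ for which some $r$ satisfies $J_a(r)\leq u_a$ for all $a$.
It is convex by (F1) and nonempty by Lemma~\ref{lemma.average}.
If the conclusion fails, then $U$ is disjoint from the open convex set $\{u:\max_au_a<m+\eta\}$.
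A separating functional must have nonnegative coefficients, so there is a probability measure $\mu$ on $X$ with $\sum_a\mu(a)u_a\geq m+\eta$ for all $u\in U$.
Apply Lemma~\ref{lemma.average} to $(1-t)\mu+t\mu_0$, where $\mu_0$ is uniform and $0<t<1$.
The resulting values $J_a(r)$ are finite and nonnegative, and so they form a member of $U$.
This gives $(1-t)(m+\eta)\leq m$, which is false for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.faces}]
Take finite sets $0\in X_1\subseteq X_2\subseteq\cdots$ whose union $X$ is dense in $\cA$.
By Lemma~\ref{lemma.max}, there are $r_j\colon X_j\to\R$ with $r_j(0)=0$ and $J_a(r_j)\leq m+1/j$ for all $a\in X_j$.
By (F2), each $C_a(r_j)$ contains a point of norm at most $\sqrt{m+1}$, and so $r_j$ is $\sqrt{m+1}$-Lipschitz.
Along a subsequence, $r_j$ converges pointwise on $X$, and the limit extends to a Lipschitz function $f\colon\cA\to\R$.

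For $a\in X$, any cluster point of $d_j\in C_a(r_j)$ satisfies the inequalities defining $C_a(f)$ for all $b\in X$, and hence for all $b\in\cA$.
Thus (F3) gives $J_a(f)\leq m$.
For a general $a\in\cA$, take $a_j\in X$ converging to $a$ and apply (F3) to the sets $C_{a_j}(f)$.
Therefore $J_a(f)\leq m$ for every $a\in\cA$.

It remains to make $f$ homogeneous.
Every $C_a(f)$ is nonempty, so $f$ is convex on each model subspace.
Since $f(0)=0$ and $f$ is Lipschitz, $f_t(a):=f(ta)/t$ increases to a finite, positively homogeneous limit $f_\infty(a)$ as $t\to\infty$.
We have $C_a(f_t)=C_{ta}(f)$, so (F3) gives $J_a(f_\infty)\leq m$ for all $a$.
By the symmetry of $\gamma$, the function $a\mapsto f_\infty(-a)$ satisfies the same bounds.
By (F1), so does
\[
r(a):=\tfrac12\big(f_\infty(a)+f_\infty(-a)\big).
\]
Taking $b=0$ and $b=2a$ shows that $\langle d,a\rangle=r(a)$ for all $d\in C_a(r)$, from which $C_a(r)=D_a$ follows.
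Finally, $r\geq0$ because $r$ is even and $D$ is nonempty.
\end{proof}

\section{From large faces to weak CS spaces}

Theorem~\ref{thm.faces} places each face near a \textit{typical} Gaussian vector.
To prove Theorem~\ref{thm.renorm}, we need each face, suitably scaled, to be near \textit{every} point in the dual ball of $\|\cdot\|_\sharp$.
The link is a form of Carath\'eodory's theorem in which the dimension of a cone is replaced by its statistical dimension~\cite{ALMT}.

Let $\Pi_\cK$ denote the nearest-point projection onto a closed convex cone $\cK$ with polar $\cK^\circ$, and let $B_2$ denote the Euclidean unit ball.
Moreau's decomposition gives
\begin{equation}
\label{eq.moreau}
\|\Pi_\cK x\|_2=\max_{v\in\cK\cap B_2}\langle x,v\rangle=\dist(x,\cK^\circ),
\end{equation}
and the maximum is attained in the direction of $\Pi_\cK x$.

\begin{lemma}
\label{lemma.caratheodory}
Let $\cK$ be a cone generated by finitely many vectors in a Euclidean space, and suppose $\E\|\Pi_\cK g\|_2^2\leq\delta$ for some $\delta>0$.
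If $\langle y,v\rangle\leq L\|v\|_2$ whenever $v$ is a nonnegative combination of at most $10\delta$ generators, then $\|\Pi_\cK y\|_2\leq2L$.
\end{lemma}

\begin{proof}
We may assume $t:=\|\Pi_\cK y\|_2>0$, and after scaling $y$ and $L$ together, that $t=4\sqrt\delta$.
Put
\[
z:=\frac{\Pi_\cK y}t,\qquad u:=\Pi_\cK(y+g),\qquad v:=\frac u{\|u\|_2},\qquad W:=\|\Pi_\cK g\|_2,
\]
with $v:=0$ if $u=0$.
By \eqref{eq.moreau}, we have $\langle y+g,v\rangle\geq\langle y+g,z\rangle$ and $\langle g,v\rangle\leq W$, and so
\[
0\leq t-\langle y,v\rangle\leq W-\langle g,z\rangle.
\]
The right-hand side has mean at most $\sqrt\delta=t/4$.
By Markov's inequality, $\langle y,v\rangle\geq t/2$ with probability greater than $1/2$.

Let $\nu$ be the dimension of the smallest face of $\cK$ containing $u$.
Off a finite union of hyperplanes, $\Pi_\cK$ agrees locally with the orthogonal projection onto the span of this face, so its divergence at $y+g$ is $\nu$.
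Since $\Pi_\cK$ is Lipschitz, Gaussian integration by parts gives $\E\nu=\E\langle g,u\rangle$; this is the degrees-of-freedom identity of Meyer and Woodroofe~\cite{MW}.
By \eqref{eq.moreau} again,
\[
\E\nu\leq\E\big[W\|u\|_2\big]\leq\E\big[W(t+W)\big]\leq5\delta.
\]
Hence $\nu\leq10\delta$ with probability greater than $1/2$.

Fix an outcome for which both events occur.
A face of $\cK$ is generated by the generators it contains, so by Carath\'eodory's theorem, $v$ is a nonnegative combination of at most $\nu$ generators.
Therefore $t/2\leq\langle y,v\rangle\leq L$.
\end{proof}

In the rest of this section, $m$, $r$, $D$ and $D_a$ are as in Theorem~\ref{thm.faces}, and $\ell$ is as in Theorem~\ref{thm.main}.

\begin{lemma}
\label{lemma.near}
Suppose $\langle y,v\rangle\leq L\|v\|_2$ for every $v\in\cA_\ell$, and put $\tau:=2L/\sqrt m$.
Then $\dist(y,\tau D_a)\leq4L$ for every $a\in\cA$.
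\end{lemma}

\begin{proof}
The set $D_a$ is an intersection of half-spaces with normals in $\cA$, one of which is $\langle d,-a\rangle\leq-r(a)$.
By separability, countably many of them suffice.
By compactness of $y+4LB_2$, it is then enough to prove $\dist(y,\tau F)\leq4L$ for each polyhedron
\[
F=\{d:\langle d,b_i\rangle\leq\beta_i,\ i=1,\ldots,p\}\supseteq D_a,\qquad b_i\in\cA.
\]

Let $\cK\subseteq\cH\oplus\R$ be generated by $(0,1)$ and the vectors $(b_i,\beta_i/\sqrt m)$.
Its polar is
\[
\cK^\circ=\{(d,-\lambda\sqrt m):\lambda\geq0,\ \langle d,b_i\rangle\leq\lambda\beta_i\ \ \forall i\},
\]
which contains $F\times\{-\sqrt m\}$.
For a standard Gaussian vector $(g,g_0)$ in $\cH\oplus\R$, \eqref{eq.moreau} therefore gives
\[
\E\|\Pi_\cK(g,g_0)\|_2^2\leq\E\dist(g,F)^2+\E(g_0+\sqrt m)^2\leq2m+1=:\delta.
\]
By \eqref{eq.m}, we have $10\delta\leq80(k+\log n)$.
Thus, a nonnegative combination of at most $10\delta$ generators has its first component in $\cA_\ell$, and Lemma~\ref{lemma.caratheodory} applies to $(y,0)$.
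By \eqref{eq.moreau}, there is $(d,-\lambda\sqrt m)\in\cK^\circ$ with
\[
\|y-d\|_2^2+\lambda^2m\leq4L^2.
\]
In particular, $0\leq\lambda\leq\tau$.
By (F2), there is $d_0\in F$ with $\|d_0\|_2\leq\sqrt m$.
Then $d+(\tau-\lambda)d_0$ lies in $\tau F$, and its distance from $y$ is at most $2L+\tau\sqrt m=4L$.
\end{proof}

The last step discards the part of $\tau D$ that is far from the dual ball.
We write $h_G(x):=\sup_{y\in G}\langle y,x\rangle$ for the support function of $G$.

\begin{lemma}
\label{lemma.truncate}
Let $G=-G$ be nonempty, compact and convex, and suppose $\tau,s>0$ satisfy $G\subseteq\tau D_a+sB_2$ for every $a\in\cA$.
Then there is a norm $\|\cdot\|_\flat$ with
\[
h_G(x)\leq\|x\|_\flat\leq h_G(x)+2s\|x\|_2\qquad\forall x\in\cH
\]
for which $(\cH,\cA,\|\cdot\|_\flat)$ is a weak CS space with bound $2s$.
\end{lemma}

\begin{proof}
The set $D':=\tau D\cap(G+sB_2)$ is compact, convex and symmetric, and it contains $0$.
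Hence
\[
\|x\|_\flat:=h_{D'}(x)+s\|x\|_2
\]
is a norm, and it satisfies the claimed upper bound.
Given $a\in\cA$ and $z\in\cH$, pick $y\in G$ with $\langle y,z\rangle=h_G(z)$, and then $d\in\tau D_a$ with $\|d-y\|_2\leq s$.
We have $d\in D'$ and $\langle d,a\rangle=\tau r(a)\geq h_{D'}(a)$, and so
\[
h_{D'}(a+z)\geq\langle d,a+z\rangle\geq h_{D'}(a)+h_G(z)-s\|z\|_2.
\]
The case $a=0$ is the claimed lower bound.
Adding $s\|a+z\|_2\geq s\|a\|_2-s\|z\|_2$ gives
\[
\|a+z\|_\flat\geq\|a\|_\flat+h_G(z)-2s\|z\|_2\geq\|a\|_\flat+\|z\|_\flat-4s\|z\|_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.renorm}]
Let $G$ be the dual unit ball of $\|\cdot\|_\sharp$, so that $h_G=\|\cdot\|_\sharp$.
Every $y\in G$ satisfies the hypothesis of Lemma~\ref{lemma.near}.
Now apply Lemma~\ref{lemma.truncate} with $s=4L$.
\end{proof}

\section{Gaussian measurements}

In this section, only the model is given, and we choose the norm so as to need few measurements.
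We take $\cH=\R^N$ with unit sphere $\mathbb{S}$, and $\Phi$ is an $M\times N$ matrix with iid $N(0,1/M)$ entries.
The letter $C$ denotes absolute constants.
We use Gordon's inequality~\cite{Gordon} in the form given in~\cite{Tropp}:
for $S\subseteq\mathbb{S}$ with Gaussian width $w(S):=\E h_S(g)$, and for $t>0$,
\begin{equation}
\label{eq.gordon}
\sqrt M\inf_{x\in S}\|\Phi x\|_2\geq\sqrt{M-1}-w(S)-t
\end{equation}
with probability at least $1-e^{-t^2/2}$.
We also use Gaussian concentration: a $1$-Lipschitz function of $g$ exceeds its mean by more than $t$ with probability at most $e^{-t^2/2}$.

\subsection{Uniform recovery}

\begin{proposition}
\label{prop.uniform}
Let $\cA$ be a $(k,n)$-model.
Put $Q:=1+\log n$ if $k=1$, and $Q:=(k+\log n)^2$ otherwise.
There is a norm with
\begin{equation}
\label{eq.norm size}
\|x\|_\flat\leq C\big(\sqrt{\log2N}\,\|x\|_1+\sqrt Q\,\|x\|_2\big)\qquad\forall x\in\R^N
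\end{equation}
such that for $M\geq CQ$, with probability at least $1-e^{-M/128}$, statement (b) of Theorem~\ref{thm.main} holds with $C_0=32/\sqrt M$ and $C_1=4$.
\end{proposition}

\begin{proof}
We first find a closed symmetric convex set $G_1$ with $\gamma(G_1)\geq3/4$, along with $\tau>0$ and $1\leq s\leq C\sqrt Q$, such that $G_1\subseteq\tau D_a+sB_2$ for all $a\in\cA$.
If $k=1$, then there are at most $2n+1$ distinct sets $D_a$, and we take
\[
\tau:=1,\qquad s:=\sqrt m+\sqrt{2\log(8n+4)},\qquad G_1:=\bigcap_{a\in\cA}(D_a+sB_2).
\]
Otherwise, put $L:=\sqrt{k\ell}+\sqrt{2\log(4n^\ell)}$, and let $G_1$ consist of the vectors whose orthogonal projection onto each sum of $\ell$ model subspaces has norm at most $L$.
There are at most $n^\ell$ such sums, each of dimension at most $k\ell$, and Lemma~\ref{lemma.near} gives the inclusion with $s:=4L$.
In both cases, $\gamma(G_1)\geq3/4$ by concentration and a union bound.

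Let $G:=G_1\cap\{y:\|y\|_\infty\leq\sqrt{2\log8N}\}$, so that $\gamma(G)\geq1/2$.
Lemma~\ref{lemma.truncate} gives a weak CS space with bound $2s$ whose norm satisfies \eqref{eq.norm size}.
For $x\in\rho^{-1}B_\flat\cap\mathbb{S}$, we have $\langle g,x\rangle\leq h_G(x)+\dist(g,G)\leq\rho^{-1}+\dist(g,G)$.
Hence \eqref{eq.talagrand} gives
\[
w(\rho^{-1}B_\flat\cap\mathbb{S})\leq\rho^{-1}+2.
\]
Take $M\geq(64s)^2$, $\rho=8/\sqrt M$ and $t=\sqrt M/8$.
By \eqref{eq.gordon}, with the stated probability, $\|\Phi x\|_2\geq1/2$ throughout $\rho^{-1}B_\flat\cap\mathbb{S}$.
This implies $(\rho,1/2)$-RWP over $B_\flat$.
Since $2\rho\cdot2s\leq1/2$, Proposition~\ref{prop.weak} completes the proof.
\end{proof}

The square can be traded for a small additive error.
The unit vectors of a $(k,n)$-model have an $\eta'$-net of size at most $n(3/\eta')^k$ for $0<\eta'<1$.
Given $0<\eta\leq1/2$, apply the case $k=1$ to the lines through such a net with $\eta'=\eta/(CN)$, and use \eqref{eq.norm size} to pass from these lines to $\cA$.
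We find that
\[
M\geq C\big(\log n+k\log(N/\eta)\big)
\]
measurements give the same uniform guarantee over $\cA$, with the extra term $\eta\|a\|_2$.

\subsection{Recovery of a fixed signal}

If the signal is fixed before $\Phi$ is drawn, then neither the square nor the additive error is needed.
We assume that $\cA$ spans $\R^N$, since otherwise we may work in its span.

\begin{proposition}
\label{prop.fixed}
For every $(k,n)$-model $\cA$ that spans $\R^N$, there is a norm $\|\cdot\|_\flat$ with the following property.
If $a\in\cA$, $t>0$ and
\[
M>(\sqrt m+1+t)^2+1,
\]
with $m$ as in \eqref{eq.m}, then with probability at least $1-e^{-t^2/2}$, the vector $a$ is the unique minimizer of $\|x\|_\flat$ subject to $\Phi x=\Phi a$.
\end{proposition}

\begin{proof}
Since $\cA$ spans, $D$ is compact, and so $\|x\|_\flat:=h_D(x)+\|x\|_2$ is a norm.
The case $a=0$ is trivial.
Otherwise, let $S$ be the set of $z\in\mathbb{S}$ with $\|a+\theta z\|_\flat\leq\|a\|_\flat$ for some $\theta>0$.
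For each $d\in D_a$, the vector $d+a/\|a\|_2$ is a subgradient of the norm at $a$, so its inner product with each $z\in S$ is nonpositive.
Hence $\langle g,z\rangle\leq\|g-d\|_2+1$, and Theorem~\ref{thm.faces} gives $w(S)\leq\sqrt m+1$.
By \eqref{eq.gordon}, the null space of $\Phi$ misses $S$ with the stated probability.
\end{proof}

For example, let $\cA$ consist of the $K$-sparse combinations of $p$ arbitrary vectors.
Then $k=K$ and $n=\binom pK$, and so
\[
m\leq(2+o(1))\,K\log(p/K)\qquad\text{as }p/K\to\infty.
\]
To leading order, this is the standard bound for $\ell_1$ minimization in an orthonormal basis~\cite{CRPW}.
Here it holds for every dictionary, however coherent.

\section{Shorter sums do not suffice}

Distinguishing two model vectors only involves $\cA_2$, so one might expect Theorem~\ref{thm.main} to hold with a bounded $\ell$.
The following shows that it does not, even if we allow an arbitrary convex objective.

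\begin{proposition}
\label{prop.lower}
For all integers $q\geq\ell\geq1$, there is a union $\cA$ of $n=2^q$ lines in $\R^{q+1}$ such that
\begin{itemize}
\item[(i)]
$\|\cdot\|_1$ is $2\sqrt\ell$-bounded on $\cA_\ell$, and
\item[(ii)]
for every convex $f\colon\R^{q+1}\to\R$, there are $a\in\cA$ and an operator $\Phi$ with $(2/\sqrt q,1/2)$-RWP over $B_1$ such that $a$ is not the unique minimizer of $f(x)$ subject to $\Phi x=\Phi a$.
\end{itemize}
\end{proposition}

\begin{proof}
Index the coordinates by $0,\ldots,q$.
For $0<\eta<1$, put $\Lambda:=\operatorname{diag}(1,\eta,\ldots,\eta^q)$, and let $\cA$ be the union of the lines through
\[
a_\sigma:=\Lambda(1,\sigma),\qquad\sigma\in\{\pm1\}^q.
\]

For (i), let $U$ be spanned by at most $\ell$ of the vectors $(1,\sigma)$.
Choose a basis $\{u_i\}$ of $U$ in echelon form, so that the first nonzero entry of $u_i$ is a $1$ in position $j_i$, with the $j_i$ distinct.
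Then $\eta^{-j_i}\Lambda u_i\to e_{j_i}$ as $\eta\to0$.
Thus $\Lambda U$ converges to a coordinate subspace of dimension at most $\ell$, on which $\|\cdot\|_1\leq\sqrt\ell\|\cdot\|_2$.
There are finitely many $U$, so (i) holds once $\eta$ is small enough.

For (ii), choose $\sigma$ to maximize $f(a_\sigma)$, and put $z:=-\eta^q(0,\sigma)$.
The convex hull of the $2^q$ generators is the box $\{1\}\times\prod_{j=1}^q[-\eta^j,\eta^j]$, which contains $a_\sigma+z$.
Hence $f(a_\sigma+z)\leq f(a_\sigma)$.
Let $\Phi$ be the orthogonal projection onto $z^\perp$, so that $a_\sigma+z$ is feasible.
If $\|\Phi x\|_2<\|x\|_2/2$, then
\[
\frac12\|x\|_2\leq\frac{|\langle x,z\rangle|}{\|z\|_2}\leq\frac{\|x\|_1}{\sqrt q},
\]
which is the claimed RWP.
\end{proof}

In this example, $\rho L=4\sqrt{\ell/\log_2n}$.
If $\ell=o(\log n)$, then no condition of the form $\rho L\leq c$ can therefore ensure even noiseless recovery by a norm that is chosen before $\Phi$.
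In particular, the order of $\ell$ in Theorem~\ref{thm.main} is optimal whenever $k=O(\log n)$.

\section{Discussion}

For finite unions of subspaces, the structure behind the robust width characterization can always be manufactured from a bound on short sums.
When the given norm is already decomposable, it is better to use Proposition~\ref{prop.weak} directly.
For $\Sigma_K$ with the $\ell_1$ norm, it gives $L=\sqrt K$, whereas Theorem~\ref{thm.main} uses $L=\sqrt{K\ell}$.

Our results concern the existence of a norm.
The construction uses separation and compactness, and we do not claim that $\|\cdot\|_\flat$ can be evaluated efficiently.
What Proposition~\ref{prop.fixed} shows is that convexity by itself does not push the number of measurements for a fixed signal beyond $O(k+\log n)$.
It would be useful to identify models for which an efficiently computable norm does as well.

Two quantitative questions are left open.
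Proposition~\ref{prop.lower} does not show that $\ell$ must grow with $k$.
Also, for $k>1$, our count for exact uniform recovery is quadratic in $k+\log n$.

\begin{problem}
Does Theorem~\ref{thm.main} hold with $\ell=O(1+\log n)$ for all $k$?
Does Proposition~\ref{prop.uniform} hold with $Q=k+\log n$?
\end{problem}

\section*{Appendix}

\begin{proposition}
In the implication (a)$\Rightarrow$(b) of Proposition~\ref{prop.weak}, neither $C_0$, nor $C_1$, nor the range $\rho<1/(2L)$ can be improved uniformly in $N$, even for $(\R^N,\Sigma_K,\|\cdot\|_1)$ with $L=\sqrt K$.
\end{proposition}

\begin{proof}
Fix $\rho,\alpha>0$ and $0<\theta<\rho$ with $\theta\leq1/(2L)$.
Let the first $K$ entries of $z\in\R^N$ be $\theta/L$, and let the others be $(1-\theta L)/(N-K)$.
Then $\|z\|_1=1$, and $\|z\|_2\to\theta$ as $N\to\infty$.
For large $N$, the inequality $\|x\|_2<\rho\|x\|_1$ thus holds in a conic neighborhood of $\pm z$.
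Hence a sufficiently large multiple $\Phi$ of the projection onto $z^\perp$ satisfies $(\rho,\alpha)$-RWP.

Let $x^\natural$ be the restriction of $-z$ to the shortest initial segment on which $z$ has sum $\beta\geq1/2$.
Since $\|x^\natural+\lambda z\|_1=\beta|1-\lambda|+(1-\beta)|\lambda|$, the vector $x^\star=x^\natural+z$ is a minimizer for $\epsilon=0$.
As $N\to\infty$, the error tends to $\theta$, while the $\ell_1$ distance from $x^\natural$ to $\Sigma_K$ tends to $1/2-\theta L$.
Letting $\theta$ increase to $\min\{\rho,1/(2L)\}$ shows that $C_0\geq2\rho/(1-2\rho L)$ when $\rho<1/(2L)$, and that no finite $C_0$ works otherwise.

Finally, $\Phi=\alpha I$ satisfies $(\rho,\alpha)$-RWP vacuously.
Take a nonzero $x^\natural\in\Sigma_K$, $e=-\Phi x^\natural/2$ and $\epsilon=\|e\|_2$.
Then $x^\star=0$, and the error is $2\epsilon/\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALMT}
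D.~Amelunxen, M.~Lotz, M.~B.~McCoy, J.~A.~Tropp,
Living on the edge: Phase transitions in convex programs with random data,
arXiv:1303.6672.

\bibitem{AHA}
F.~Aurenhammer, F.~Hoffmann, B.~Aronov,
Minkowski-type theorems and least-squares clustering,
Algorithmica 20 (1998) 61--76.

\bibitem{BD}
T.~Blumensath, M.~E.~Davies,
Sampling theorems for signals from the union of finite-dimensional linear subspaces,
IEEE Trans.\ Inform.\ Theory 55 (2009) 1872--1882.

\bibitem{BDPPG}
A.~Bourrier, M.~E.~Davies, T.~Peleg, P.~P\'erez, R.~Gribonval,
Fundamental performance limits for ideal decoders in high-dimensional linear inverse problems,
arXiv:1311.6239.

\bibitem{CM}
J.~Cahill, D.~G.~Mixon,
Robust width: A characterization of uniformly stable and robust compressed sensing,
arXiv:1408.4409.

\bibitem{CRPW}
V.~Chandrasekaran, B.~Recht, P.~A.~Parrilo, A.~S.~Willsky,
The convex geometry of linear inverse problems,
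Found.\ Comput.\ Math.\ 12 (2012) 805--849.

\bibitem{FNT}
J.~Fadili, T.~T.~A.~Nghia, T.~T.~T.~Tran,
Sharp, strong and unique minimizers for low complexity robust recovery,
arXiv:2111.05444.

\bibitem{Flinth}
A.~Flinth,
A geometrical stability condition for compressed sensing,
arXiv:1510.08241.

\bibitem{Gordon}
Y.~Gordon,
On Milman's inequality and random subspaces which escape through a mesh in $\R^n$,
Geometric Aspects of Functional Analysis, Lecture Notes in Math.\ 1317, Springer, 1988, 84--106.

\bibitem{KT}
B.~S.~Kashin, V.~N.~Temlyakov,
A remark on compressed sensing,
Math.\ Notes 82 (2007) 748--755.

\bibitem{LM}
G.~Lecu\'e, S.~Mendelson,
Regularization and the small-ball method I: Sparse recovery,
Ann.\ Statist.\ 46 (2018) 611--641.

\bibitem{MBKW}
M.~M\"arz, C.~Boyer, J.~Kahn, P.~Weiss,
Sampling rates for $\ell^1$-synthesis,
arXiv:2004.07175.

\bibitem{MW}
M.~Meyer, M.~Woodroofe,
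On the degrees of freedom in shape-restricted regression,
Ann.\ Statist.\ 28 (2000) 1083--1104.

\bibitem{NRWY}
S.~N.~Negahban, P.~Ravikumar, M.~J.~Wainwright, B.~Yu,
A unified framework for high-dimensional analysis of $M$-estimators with decomposable regularizers,
Statist.\ Sci.\ 27 (2012) 538--557.

\bibitem{RRN}
N.~Rao, B.~Recht, R.~D.~Nowak,
Signal recovery in unions of subspaces with applications to compressive imaging,
arXiv:1209.3079.

\bibitem{Talagrand}
M.~Talagrand,
Transportation cost for Gaussian and other product measures,
Geom.\ Funct.\ Anal.\ 6 (1996) 587--600.

\bibitem{TN}
G.~Tang, A.~Nehorai,
Performance analysis of sparse recovery based on constrained minimal singular values,
IEEE Trans.\ Signal Process.\ 59 (2011) 5734--5745.

\bibitem{TG}
Y.~Traonmilin, R.~Gribonval,
Stable recovery of low-dimensional cones in Hilbert spaces: One RIP to rule them all,
arXiv:1510.00504.

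\bibitem{TGV}
Y.~Traonmilin, R.~Gribonval, S.~Vaiter,
A theory of optimal convex regularization for low-dimensional recovery,
arXiv:2112.03540.

\bibitem{Tropp}
J.~A.~Tropp,
Convex recovery of a structured signal from independent random linear measurements,
arXiv:1405.1102.

\bibitem{Zhang}
H.~Zhang,
On robust width property for Lasso and Dantzig selector,
arXiv:1501.03643.

\bibitem{ZY}
Z.~Zhou, J.~Yu,
Stable and robust $\ell_p$-constrained compressive sensing recovery via robust width property,
arXiv:1705.03810.

\end{thebibliography}

\end{document}
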